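\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Exact transverse magnetization and a flux selection rule\\
in the spin-imbalanced Hofstadter-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the time-reversal invariant Hofstadter-Hubbard model at flux $1/4$ have shown that a spin polarization $m$ generates a perpendicular moment. We prove three results on this effect at strong coupling. We determine all classical ground states at flux $1/4$, with a transition at $m=\sqrt2-1$. We show that below this point quantum fluctuations replace them by a mixture of two phases, even as the spin tends to infinity, so that the squared local transverse moment becomes $\frac{2-\sqrt2}{8}\min(2m,1-m^2)$. Finally, we treat every flux near saturation, for any spin and for the Hubbard model itself. At leading order, a transverse moment exists if and only if the flux is rational with denominator divisible by four. Its amplitude is obtained exactly.
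\end{abstract}
\maketitle

Optical lattices allow the two spin states of an atom to be exposed to opposite magnetic fluxes \cite{flux}, and quantum gas microscopes resolve the magnetic correlations of Mott insulators with and without spin imbalance \cite{microscope}. In a Mott insulator such a flux frustrates the in-plane part of the superexchange and favors an antiferromagnet (AFM) along $z$ \cite{Cocks}. A population imbalance pushes the spins back into the frustrated plane.

Irsigler, Zheng, Hafez-Torbati and Hofstetter \cite{Irsigler} studied this competition at flux $\alpha=1/4$. By annealing classical spins on small cells they found a $2\times2$ structure with a net transverse magnetization (TM), and a transition at a polarization near $0.4$. Their dynamical mean-field theory (DMFT) agreed above this value but not below it, where it showed a jump. The classical picture thus remained numerical, its weakly polarized part was in doubt, and other fluxes were left open. Related problems have been treated in mean-field theory for attractive fermions \cite{Iskin} and for Hofstadter bosons, whose degenerate band minima are well known \cite{Powell}. Without flux, the easy-axis XXZ model has degenerate biconical states at its spin-flop field \cite{biconical}, and simulations for spin $1/2$ find phase separation in their place \cite{Kohno}. Here we address all three open points analytically.

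We consider the half-filled model
\begin{equation}
\begin{split}
H_U={}&-t\sum_j\big(c^\dagger_{j+\hat x}c_j
+c^\dagger_{j+\hat y}e^{2\pi i\alpha x\sigma^z}c_j+\text{h.c.}\big)\\
&+U\sum_jn_{j\uparrow}n_{j\downarrow},
\end{split}\label{hub}
\end{equation}
with $j=(x,y)$. In units of $J=4t^2/U$, its exchange Hamiltonian \cite{Cocks,Irsigler} is the case $S=1/2$ of
\begin{equation}
H=\sum_{\langle ij\rangle}\Big[S_i^zS_j^z
+\tfrac12\big(T_{ij}S_i^-S_j^++\text{h.c.}\big)\Big].\label{spin}
\end{equation}
Here $T$ is the Hermitian matrix with $T_{j+\hat x,j}=1$ and $T_{j+\hat y,j}=e^{i\theta x}$, where $\theta=4\pi\alpha$. For $\alpha=p/q$ in lowest terms we use an $L\times L$ torus with $2q\mid L$, and for irrational $\alpha$ an open square. Ground states are taken at fixed polarization $m=\sum_jS_j^z/(SL^2)\ge0$. The TM on the scale $\ell$ is defined by
\begin{equation}
R_\ell^2=\frac1{L^2}\sum_B
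\frac{\langle(S_B^x)^2+(S_B^y)^2\rangle}{S^2\ell^4},\label{R}
\end{equation}
where $B$ runs over all $\ell\times\ell$ blocks meeting the lattice and $S_B$ is the total spin in $B$. For a classical $2\times2$ structure and even $\ell$, $R_\ell$ is the order parameter $S^r$ of Ref.~\cite{Irsigler}. Below, $C$ denotes positive constants independent of $L$.

We begin with classical unit spins $(r_j\cos\phi_j,r_j\sin\phi_j,z_j)$ at $\alpha=1/4$. Let $A$ and $B$ label the even and odd sublattices, and put
\[
m_c=\sqrt2-1,\qquad w_0=(2-\sqrt2)/8 .
\]

\textbf{Result 1.} \emph{The classical ground-state energy per site is}
\begin{equation}
e(m)=\begin{cases}-2+2\sqrt2\,m,&m\le m_c,\\
2m^2-\sqrt2(1-m^2),&m\ge m_c.\end{cases}
\end{equation}
\emph{The ground states are exactly the $2\times2$ periodic states with $z_{A,B}=m\pm m_s$ and, up to $\phi\to\pm\phi+\mathrm{const}$,}
\begin{equation}
(\phi_{00},\phi_{10},\phi_{11},\phi_{01})
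=(0,\tfrac{3\pi}4,\tfrac\pi2,\tfrac{5\pi}4).\label{angles}
\end{equation}
\emph{Here $m_s^2=1-2\sqrt2\,m+m^2$ for $m\le m_c$, and $m_s=0$ otherwise. For even $\ell$,}
\begin{equation}
R_\ell^2=\begin{cases}\frac{\sqrt2}4m-\frac12m^2,&m\le m_c,\\
w_0(1-m^2),&m\ge m_c.\end{cases}\label{Rcl}
\end{equation}

To prove this, write $H=\sum_\Box e_\Box$, where $e_\Box$ is half the energy of the four bonds of a plaquette. Let $z_A,z_B$ be the means of $z_j$ on its two diagonals, and set
\begin{gather*}
r_{A,B}=(1-z_{A,B}^2)^{1/2},\qquad M=\tfrac12(z_A+z_B),\\
P=z_Az_B,\qquad r=r_Ar_B .
\end{gather*}
Collect the amplitudes $r_je^{i\phi_j}$ on the diagonals into $\psi_A,\psi_B\in\mathbb C^2$. Exactly one bond has $T_{ij}=-1$, so the diagonals are coupled by $\sqrt2\,O$ with $O$ orthogonal. Moreover $|\psi_A|^2\le2r_A^2$, with equality only if $z_j$ is constant on that diagonal, and likewise for $B$. Since $(1+P)^2=r^2+4M^2$,
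\begin{equation}
\begin{split}
e_\Box&=2P+\tfrac1{\sqrt2}\operatorname{Re}\psi_A^\dagger O\psi_B\\
&\ge-2+2\sqrt{r^2+4M^2}-\sqrt2\,r\ \ge\ e(|M|).
\end{split}\label{plaq}
\end{equation}
In the last step we used $0\le r\le1-M^2$; the unique minimizer is $r=\min(2|M|,1-M^2)$. The function $e$ is increasing and convex, so Jensen's inequality gives $H\ge L^2e(m)$.

A state attaining this bound saturates \eqref{plaq} on every plaquette. If $r>0$, then $z_j$ is constant on both diagonals. If $r=0$, then $|M|\in\{0,1\}$, so $|z_A|=|z_B|=1$ and the same holds. Hence $z_j$ is constant on each sublattice and $M=m$. For $m\le m_c$ this gives
\begin{equation}
r=2m,\qquad P=2\sqrt2\,m-1,\label{manifold}
\end{equation}
and for $m\ge m_c$ it gives $z_A=z_B$. The stated $m_s^2=m^2-P$ follows.

For $r>0$, equality also requires $\psi_A/r_A=-O\psi_B/r_B$. Both vectors $\psi/r$ have entries of modulus one, which forces the two $B$ angles to differ by $\pm\pi/2$. Up to rotations, the two solutions are \eqref{angles} and its negative. Their angle differences disagree on every bond, so one plaquette determines all others. Conversely, these states saturate \eqref{plaq} everywhere. Adding their four spins gives $R_\ell^2=(r_A^2+r_B^2-\sqrt2\,r_Ar_B)/8$, which is \eqref{Rcl}.~$\square$

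The angles are those of the fully frustrated $XY$ model \cite{Villain}, as observed in Ref.~\cite{Irsigler}. The transition seen there near $0.4$ lies at $m_c\approx0.414$. The range $m\lesssim0.2$ in which the TM exceeds the polarization ends at $\sqrt2/6\approx0.236$.

Because $e(m)$ is linear below $m_c$, the homogeneous state is degenerate with phase mixtures, and arbitrarily weak fluctuations decide between them. This is an instance of order by disorder \cite{Henley}.

\textbf{Result 2.} \emph{Take any ground states of \eqref{spin} at $\alpha=1/4$ with polarization tending to $m$. Let $L\to\infty$ and then $S\to\infty$. For every even $\ell$,}
\begin{equation}
R_\ell^2\to w_0\min(2m,\,1-m^2).\label{Rq}
\end{equation}
\emph{For $m<m_c$, the spins in a randomly placed window of fixed size converge in distribution to the classical AFM with probability $1-m/m_c$, and to a classical ground state of polarization $m_c$ with probability $m/m_c$.}

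Spin distributions refer to measurements in coherent states. The proof has three steps. We compute the zero-point energy, show that it lies above its chord, and show that it controls the true ground state.

Let $h_\Box=e_\Box+2-2\sqrt2M$, which is nonnegative by \eqref{plaq}. A hat denotes the substitution of spin operators divided by $S$. At fixed polarization we may replace $H$ by $\mathcal H=S\sum_\Box\hat h_\Box$. We expand it in Holstein-Primakoff bosons around the state \eqref{angles}, \eqref{manifold}, with occupations $N_j$ and quadratures $\xi_j,\eta_j$ along the polar and azimuthal directions. For $i\in A$ and $j\in B$ we have $T_{ij}e^{i(\phi_j-\phi_i)}=(-1+i\sigma_{ij})/\sqrt2$, where $\sigma_{ij}=1$ on horizontal and $-1$ on vertical bonds. Using \eqref{manifold}, the quadratic part of $\mathcal H$ is
\begin{equation}
\begin{split}
\mathcal H_2={}&2\sqrt2\sum_j\kappa_jN_j
+\frac1{\sqrt2}\sum_{\langle ij\rangle}\big[\xi_i\xi_j-\eta_i\eta_j\\
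&\qquad-\sigma_{ij}(z_A\xi_i\eta_j-z_B\eta_i\xi_j)\big],
\end{split}
\end{equation}
with $\kappa_{A,B}=\sqrt2-m\pm m_s$ and $\kappa_A\kappa_B=1$.

Put $\gamma=(\cos k_x+\cos k_y)/2$, $d=(\cos k_x-\cos k_y)/2$, $a=\gamma^2$ and $c=d^2$. Then $\sqrt a+\sqrt c\le1$. In units of $2\sqrt2$, the sublattices are coupled by the pairing amplitude $g_1=\gamma+im_sd$ and the hopping amplitude $g_2=imd$. The trace of the squared Bogoliubov matrix and its determinant give, with $X=1-a+Pc$,
\begin{align*}
\omega_+^2+\omega_-^2&=\kappa_A^2+\kappa_B^2+2|g_2|^2-2|g_1|^2=4m_s^2+2X,\\
\omega_+^2\omega_-^2&=\prod_\pm\big[1-(|g_1|\pm|g_2|)^2\big]=X^2-4m^2c .
\end{align*}
Write $D=\omega_+\omega_-$ and $\Omega=\omega_++\omega_-$, and let $\langle\cdot\rangle_k$ be the Brillouin-zone average. The zero-point energy per site is
\begin{equation}
\zeta(m)=\frac{\langle\Omega\rangle_k+2m}{\sqrt2}-2,\quad
\Omega^2=4m_s^2+2X+2D.
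\end{equation}
The subscript ``lin'' will denote linear interpolation between $m=0$ and $m=m_c$. We claim that
\begin{equation}
\zeta(m)-\zeta_{\rm lin}(m)\ge\frac{m(m_c-m)}{96\sqrt2}.\label{chord}
\end{equation}
For individual momenta $\Omega$ can lie below its chord, so we shall pair $k$ with $k+(0,\pi)$, which exchanges $a$ and $c$.

Set $\mu=m_c^2=1-2m_c$, $\tau=m/m_c$, $\nu=\tau(1-\tau)$, $\bar a=1-a$, $\bar c=1-c$ and $X_0=1-a-c$. The values of $\Omega$ at the two endpoints are $\Omega_0=2\sqrt{\bar a+\bar c}$ and $\Omega_1=F_++F_-$, where $F_\pm^2=(1\pm m_cd)^2-a$. Thus
\begin{equation}
\Omega_1^2=2(\bar a+\mu c)+2\sqrt{(\bar a-\mu c)^2-4\mu ac}.\label{om1}
\end{equation}
The radicand also equals $\prod_\pm[(1\pm\gamma)^2-\mu c]\ge(1-\mu)^2\bar a^2$. Hence
\begin{equation}
(4-2\mu)\bar a\le\Omega_1^2\le4\bar a.\label{om1b}
\end{equation}
From $X=X_0+2\sqrt2mc$ and $2c-1\le c-X_0$ we get
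\[
D^2\le X_0^2+4(\sqrt2m-m^2)cX_0+4m^2c^2\le(\bar a-\mu c)^2,
\]
since the middle expression is largest at $m=m_c$. Also $X\pm2md=(1-\tau)X_0+\tau F_\pm^2$, so $D^2-D_{\rm lin}^2=\nu X_0(F_+-F_-)^2$, where $F_+-F_-=4m_cd/\Omega_1$. Therefore
\[
2(D-D_{\rm lin})\ge\frac{D^2-D_{\rm lin}^2}{D}
\ge\frac{4\mu\nu cX_0}{\bar a(\bar a-\mu c)}\ge4\mu\nu c\bar c .
\]
The last step amounts to $\bar a\bar c(a+\mu c)\ge ac$. This follows from $\bar a\bar c\ge X_0\ge2\sqrt{ac}$ and $a+\mu c\ge2m_c\sqrt{ac}$. Since $4m_s^2+2X-4m^2$ is affine in $m$, we obtain
\begin{align*}
\Omega^2\ge Y^2&:=(1-\tau)\Omega_0^2+\tau\Omega_1^2-4\mu\nu(1-c\bar c)\\
&\phantom{:}=\Omega_{\rm lin}^2+\nu G,\\
G&:=(\Omega_0-\Omega_1)^2-4\mu(1-c\bar c).
\end{align*}
Here $Y$ is real because $\Omega_0\ge2$. Thus $\Omega-\Omega_{\rm lin}\ge\nu GW$ with $W=1/(\Omega_{\rm lin}+Y)$.

Now let $a\ge c$, so that $c\le1/4$, and let a prime denote the exchange of $a$ and $c$. Equation \eqref{om1} gives $\Omega_1\le\Omega_1'$, and $c\bar c\le a\bar a$. Hence $W\ge W'\ge1/(4\sqrt2)>1/6$. If $a\le0.35$, then \eqref{om1b} gives $\Omega_{\rm lin}>1.53$ and $Y>1.48$, so $W<1/3$. For the same reason $W'<1/3$ always.

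By \eqref{om1b}, $(\Omega_0-\Omega_1)/2\ge\sqrt{\bar a+\bar c}-\sqrt{\bar a}$. The right side is convex in $\bar a$, and its tangent at $\bar a=\bar c$ yields
\[
G\ge4\mu\big[(a-c)/\sqrt2-c^2\big]\ge-4\mu ac .
\]
In particular $G<0$ requires $a<c+\sqrt2c^2<0.35$. For either sign of $G$, therefore,
\begin{equation}
GW\ge GW'-4\mu ac\,(\tfrac13-W').\label{GW}
\end{equation}
Next we use $2xy\le\sqrt2x^2+y^2/\sqrt2$ with $x=\sqrt{\bar a+\bar c}$ and $y=\sqrt{\bar a}+\sqrt{\bar c}$. It gives
\[
\frac{(\Omega_0-\Omega_1)^2+(\Omega_0-\Omega_1')^2}4
\ge\mu(\bar a+\bar c)+\frac{(\sqrt{\bar a}-\sqrt{\bar c})^2}{\sqrt2}.
\]
The last term is at least $(a-c)^2/[2\sqrt2(\bar a+\bar c)]$. As $4\sqrt2\mu<1$, it is at least $\mu(a-c)^2[1+(a+c)/2]$. Hence $G+G'\ge4\mu[(a-c)^2(a+c)/2-2ac]$. Together with \eqref{GW} and $1/6<W'<1/3$, this gives
\[
\frac{GW+G'W'}{4\mu}\ge\frac{(a-c)^2(a+c)}{12}-\frac{2ac}3 .
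\]
Both sides are symmetric in $a$ and $c$, so this holds for all $k$. Finally, $\langle(a-c)^2(a+c)\rangle_k=3/16$ and $\langle ac\rangle_k=1/64$. Thus $\langle GW\rangle_k\ge\mu/96$, which proves \eqref{chord}.

It remains to justify the harmonic approximation. Let $h$ be a sum of $h_\Box$ over a fixed finite cluster. At a zero $x$ of $h$, let $E_2(x)$ be the bottom of the spectrum of the quadratic part of $S\hat h$. For any polynomial $V$ of degree at most one in each spin,
\begin{equation}
\liminf_{S\to\infty}\min\operatorname{spec}(S\hat h-\hat V)
\ge\min_{h(x)=0}[E_2(x)-V(x)].\label{melin}
\end{equation}
This is a version of Melin's inequality \cite{Melin}. We include a short proof using the partial measurement familiar from quantum de Finetti theorems \cite{deFinetti}.

View each spin as $2S$ symmetrized qubits, and measure $\lceil2\delta S\rceil$ of them in coherent states. The outcomes form a configuration $x$, and spins of length $S'\simeq(1-\delta)S$ remain. After averaging over $x$, the expectations of $\hat h$ and $\hat V$ are unchanged, since they involve only one qubit per site. By Schur's lemma, the probability of $n$ bosons at a site, relative to the measured direction, does not depend on the state. Evaluating it in the maximally mixed state bounds it by $\binom{2S'}n/\binom{2S}n\le(1-\delta)^n$. The total boson number $\mathcal N$ therefore has moments bounded uniformly in $S$.

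Up to form errors $CS^{-1/2}(\mathcal N+1)^2$, the operator $\hat V$ equals $V(x)$, and $S'\hat h$ equals the normal-ordered polynomial
\[
\mathcal P(y)=S'h(x)+\sqrt{S'}\,\nabla h(x)\cdot y+\tfrac12\,y\cdot h''(x)y
\]
in the quadratures $y$. Since $h\ge0$, we have $|\nabla h|^2\le Ch$. There are two cases.

If $h(x)>S^{-1/2}$, then ${:}\mathcal P{:}\ge S'h/2-C(\mathcal N+1)$. This exceeds any fixed constant, up to an error of the above form.

If $h(x)\le S^{-1/2}$, then $x$ is within $o(1)$ of a zero $x_0$. For fixed $\epsilon>0$, the Hessian of $\mathcal P+\epsilon|y|^2$ is then at least $h''(x_0)+\epsilon$. Its minimum lies at $|y|\le CS^{1/4}/\epsilon$ and is nonnegative, because $h\ge0$ implies $\mathcal P\ge-C|y|^3/\sqrt S$. Completing the square gives ${:}\mathcal P{:}\ge E_2(x_0)-C\epsilon(\mathcal N+1)$.

Averaging over $x$ and letting $S\to\infty$, $\epsilon\to0$ and $\delta\to0$ in this order proves \eqref{melin}.

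Apply \eqref{melin} to an open block of even side $b$. By the proof of Result 1, the zeros of $h$ are the classical ground states with polarizations $m'\in[0,m_c]$. Uniformly in $m'$ we have $E_2=b^2\zeta(m')+o(b^2)$. To see this, write $h''=Z^TZ$, with eight rows of $Z$ for each plaquette. Then $4E_2=\|Z\Sigma Z^T\|_1-\tr h''$, where $\Sigma$ is the symplectic matrix. Closing the block to a torus adds $O(b)$ rows and columns to a matrix of bounded norm, so it changes $E_2$ by $O(b)$. On the torus, $E_2/b^2$ is a Riemann sum for $\zeta$.

Number the corners of a plaquette cyclically and define $g_\Box=m_cM-(z_1+z_2)(z_3+z_4)/4$. On the zeros of $h$ it equals $m'(m_c-m')$. Choose $V=\sum_\Box[\zeta_{\rm lin}(M)+g_\Box/(96\sqrt2)]$ and tile the lattice with blocks. The omitted plaquettes form a fraction $O(1/b)$, and each obeys $S\hat h_\Box\ge-C$ by \eqref{melin}. Using \eqref{chord} and letting $b\to\infty$ last, every state of polarization $m$ satisfies
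\begin{equation}
\frac{\langle\mathcal H\rangle}{L^2}\ge\zeta_{\rm lin}(m)
+\frac{\sum_\Box\langle\hat g_\Box\rangle}{96\sqrt2\,L^2}-o(1).\label{lower}
\end{equation}

For an upper bound, take the ground state of $\mathcal H_2+\epsilon\mathcal N$ on a periodic block, at polarization $0$ or $m_c$. It has at most $C/\epsilon$ bosons per site on average. Truncate it to a finite boson number and tile a macroscopic region with copies. As $S\to\infty$, $b\to\infty$ and $\epsilon\to0$, the energy per site tends to $\zeta(0)$ or $\zeta(m_c)$. For $0<m<m_c$, combine two such regions so that the mean polarization is $m$. The total $S^z$ fluctuates only by $O(L)$, so it can be measured and corrected on $o(L^2)$ sites. Ground states therefore obey $\langle\mathcal H\rangle/L^2\le\zeta_{\rm lin}(m)+o(1)$.

By comparison with \eqref{lower}, any limiting spin distribution has mean $h_\Box=0$ and mean $g_\Box\le0$. It is thus supported on classical ground states with $m'\in\{0,m_c\}$, and the mean polarization fixes their weights. This gives $R_\ell^2\to(m/m_c)w_0(1-m_c^2)=2w_0m$. For $m=0$ and $m\ge m_c$, coherent trial states show that the limiting energy is $e(m)$. Equation \eqref{plaq} and Jensen's inequality then force every plaquette to be optimal with $M=m$, so \eqref{Rcl} applies.~$\square$

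The quantum limit \eqref{Rq} lies below the classical value by $m(m_c-m)/2$. The state with coexisting checkerboard and transverse order is thus eliminated in favor of a first-order spin flop. This is consistent with the DMFT of Ref.~\cite{Irsigler}, which finds no such state and skips the range $0.1\lesssim m\lesssim0.4$.

We turn to arbitrary flux and fixed spin, including $S=1/2$. Let $\Lambda$ be the norm of $T$ on the infinite lattice. For rational $\alpha$ let $Q$ be the denominator of $2\alpha$; it is even exactly when $4\mid q$. Let $u$ be the positive $Q$-periodic solution of Harper's equation
\begin{equation}
u_{n+1}+u_{n-1}+2\cos(\theta n)\,u_n=\Lambda u_n,\quad
\sum_{n=1}^{Q}u_n^2=1.\label{harper}
\end{equation}

\textbf{Result 3.} \emph{Fix $\alpha$ and $S$. Let $L\to\infty$, and then let $m\to1$ and $\ell\to\infty$ with $\ell^2(1-m)\to\infty$.}

\emph{(a) If $\alpha$ is irrational or $4\nmid q$, then $R_\ell^2/(1-m^2)\to0$ for all ground states of \eqref{spin}.}

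\emph{(b) If $4\mid q$ and $\ell^2(1-m)=o(|\ln(1-m)|)$, then in the equal mixture of all ground states}
\begin{equation}
\frac{R_\ell^2}{1-m^2}\to w(\alpha)=\frac{u_{Q/2}^2}{Q}>0.\label{w}
\end{equation}

\emph{Both statements hold for the Hubbard model \eqref{hub}, provided that $U/t\to\infty$ in (a) and $U/(t\ell^2)\to\infty$ in (b).}

The condition $\ell^2(1-m)\to\infty$ means that a block contains many flipped spins. The moment in (b) is therefore collective and dominates the quantum noise of the individual spins.

For the proof, let $N=SL^2(1-m)$ be the number of magnons, $\rho=N/L^2$, and $\Gamma_{ji}=\langle S_i^-S_j^+\rangle/(2SN)$. Then $\Gamma\ge0$, and $\tr\Gamma\le1$ because $S^-S^+\le2S(S-S^z)$. On the open square we extend $\Gamma$ by zero. From $(S^x)^2+(S^y)^2=S^-S^++S^z$,
\begin{equation}
R_\ell^2=2(1-m)\tr\Phi\Gamma+\frac m{S\ell^2},
\end{equation}
where $\Phi$ multiplies by $|\ell^{-2}\sum_{j\in B}e^{ik\cdot j}|^2$ in momentum space. We must therefore find the limit of $\tr\Phi\Gamma$.

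Let $E$ be the ground-state energy and $E_F$ the energy of the polarized state. The magnon interaction $(S-S_i^z)(S-S_j^z)$ is nonnegative, and each site has at most four neighbors. Hence
\begin{equation}
\Delta:=\frac{E-E_F}{SN}+4+\Lambda
\ge\tr(T+\Lambda)\Gamma+\Lambda(1-\tr\Gamma).\label{Delta}
\end{equation}
Placing the magnons in well-separated wave packets of energy close to $-\Lambda$ shows that $\Delta\to0$ as $\rho\to0$. For rational flux we have the stronger bound
\begin{equation}
\Delta\le C\rho/|\ln\rho|.\label{log}
\end{equation}

This follows from a trial state of the type used for dilute Bose gases \cite{Dyson}. Put at most $n=\lceil|\ln\rho|\rceil$ magnons into each of a set of separated boxes of side $b\simeq\frac12\sqrt{n/\rho}$, with wave function
\[
\prod_i\chi(j_i)\varphi(j_i)\ \min_{i<i'}f(|j_i-j_{i'}|).
\]
Here $\varphi$ is a periodic solution of $T\varphi=-\Lambda\varphi$, and $\chi$ is a cutoff to the box with $|\nabla\chi|\le C/b$. The function $f$ vanishes up to distance $2$ and rises logarithmically to $1$ at distance $\sqrt b$. Magnons then never coincide or touch, so only their kinetic energy enters $\Delta$. For real $F$,
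\[
\langle F\varphi,(T+\Lambda)F\varphi\rangle
=-\sum_{\langle ij\rangle}\operatorname{Re}(\bar\varphi_iT_{ij}\varphi_j)(F_i-F_j)^2 .
\]
The factor $\min f$ reduces the squared norm by a fraction $O(n^2/b)$, and $\sum|\nabla f|^2\le C/\ln b$. Thus $\Delta\le Cb^{-2}(1+n/\ln b)$, which is \eqref{log}.

In momentum space, $T$ couples the points $k+(n\theta,0)$ through
\[
(T_kv)_n=e^{ik_y}v_{n+1}+e^{-ik_y}v_{n-1}+2\cos(k_x+n\theta)v_n,
\]
with $n\in\mathbb Z$ for irrational flux and $n\in\mathbb Z/Q\mathbb Z$ otherwise. We use two known facts. For irrational $\theta/2\pi$, the critical almost Mathieu operator $T_0$ has no eigenvector in $\ell^2(\mathbb Z)$ \cite{Jitomirskaya}. For rational flux, Chambers' relation \cite{Chambers} states that $\det(E-T_k)+2\cos Qk_x+2\cos Qk_y$ is independent of $k$.

By Chambers' relation the top eigenvalue reaches $\Lambda$ exactly on $(2\pi/Q)\mathbb Z^2$. It is simple there by the Perron-Frobenius theorem, so these maxima are quadratic. Since $T_{k+(\pi,\pi)}=-T_k$, the minima lie on $(\pi,\pi)+(2\pi/Q)\mathbb Z^2$. Consequently $-\Lambda$ is an eigenvalue of $T_0$ if and only if $\alpha$ is rational and $Q$ is even. The eigenvector is then $v_n=(-1)^nu_{n+Q/2}$.

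For (a), let $f_n(E)=[(\Lambda-E)/2\Lambda]^n$, and let $\Pi$ project onto $|k|\le\epsilon$. Since $(1-f_n)^2\le n(E+\Lambda)/2\Lambda$ on $[-\Lambda,\Lambda]$, Eq.~\eqref{Delta} gives
\[
(\tr\Pi\Gamma)^{1/2}\le\|\Pi f_n(T)\|+(n\Delta/2\Lambda)^{1/2}.
\]
For small $\epsilon$, each shift by $l\theta\notin2\pi\mathbb Z$ with $|l|\le2n$ moves the disc $|k|\le\epsilon$ off itself. Then $\Pi f_n(T)^2\Pi$ is multiplication by the matrix element $[f_n(T_k)^2]_{00}$, which is continuous in $k$. Moreover $\Phi\le\Pi+C/(\epsilon\ell)^2$. Letting $\epsilon\to0$ last, we get $\limsup\tr\Phi\Gamma\le[f_n(T_0)^2]_{00}$. As $n\to\infty$, this tends to the spectral weight of $T_0$ at $-\Lambda$, which is zero.

For (b), the magnetic Brillouin zone contains the $Q$ minima $(0,2\pi l/Q)$, $0\le l<Q$. Let $\Pi_l$ project onto the lowest-band states within $\epsilon/\ell$ of the $l$th one. The minima are quadratic, so \eqref{Delta} and \eqref{log} imply
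\[
0\le1-\sum_l\tr\Pi_l\Gamma\le C\Delta\ell^2/\epsilon^2\to0.
\]
A translation by $\hat x$, followed by spin rotations through $\theta y$, is a symmetry of $H$ and permutes the $\Pi_l$ transitively. It preserves the mixture of all ground states, so $\tr\Pi_l\Gamma\to1/Q$. The operator $\Phi$ does not connect different $l$. Its compression equals $v_0^2+O(\epsilon)+O(\ell^{-2})$ for $l=0$, and $O(\ell^{-2})$ otherwise. Letting $\epsilon\to0$ gives $\tr\Phi\Gamma\to v_0^2/Q$, which is \eqref{w}.

For the Hubbard model, write $H_U=U\mathcal D+K_0+K_++K_-$, where $\mathcal D$ counts doubly occupied sites and $K_\pm$ change it by $\pm1$. With $\mathcal A=(K_+-K_-)/U$, the standard transformation \cite{MGY} gives
\[
e^{\mathcal A}H_Ue^{-\mathcal A}
=U\mathcal D+K_0+[\mathcal A,K_0]+\frac{[K_+,K_-]}U+\mathcal R .
\]
There are at most $C^nn!$ connected $n$-fold commutators per site, so the series converges for small $t/U$, uniformly in $L$. Every local term annihilates the state in which each site of its support holds a single up spin. At most $2N$ sites differ from this state. Hence $|\langle\mathcal R\rangle|\le CNt^3/U^2$. Similarly $|\langle K_0\rangle|\le Ct\langle\mathcal D\rangle$, because its terms annihilate singly occupied bonds.

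Projected onto singly occupied supports, the second-order terms are the bond terms of $J(H-E_F)$. Removing these projections only lowers the energy, since each bond carries the constant $-J/4$. By the Cauchy-Schwarz inequality, the other parts of the second-order terms contribute at most $CJ(N\langle\mathcal D\rangle)^{1/2}$. Absorbing $\langle\mathcal D\rangle$ into $U\mathcal D$, we find
\[
e^{\mathcal A}H_Ue^{-\mathcal A}\ge J(H-E_F)-CNt^3/U^2 .
\]
The matching upper bound holds on singly occupied trial states. The right side of \eqref{Delta}, evaluated in the transformed ground states, therefore obeys the same bounds as before up to $Ct/U$. The same counting, together with $\sum_j|\Phi_{ij}|\le1$, shows that the transformation changes $\tr\Phi\Gamma$ by $O(t/U)$. It also commutes with magnetic translations. The proofs of (a) and (b) thus carry over.~$\square$

At $\alpha=1/4$ we have $(u_0,u_1)=(\cos\frac\pi8,\sin\frac\pi8)$ and $w=w_0\approx0.073$. The classical amplitude is therefore exact near saturation even for spin $1/2$. At $\alpha=1/8$ one finds $w=(3-2\sqrt2)/32\approx0.0054$. For any even $Q\ge4$, Eq.~\eqref{harper} with $u_n=u_{-n}$ and $\Lambda\ge2$ gives $u_{Q/2\pm1}\ge2u_{Q/2}$, so $w\le1/(9Q)\le1/36$. The fluxes $\pm1/4$ thus maximize the effect.

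In a quantum gas microscope \cite{microscope}, $R_\ell$ can be read from the mean squared block magnetization after a global $\pi/2$ rotation, without a symmetry-breaking field. Result 3 predicts a sharp contrast between $\alpha=1/4$ and fluxes such as $1/3$, $1/5$ or $1/6$. The net TM depends on the local spin frames, and all our statements refer to the Landau gauge of \eqref{hub}, as in Ref.~\cite{Irsigler}.

In summary, we have solved the classical problem at flux $1/4$, shown that its weakly polarized phase does not survive quantization at large spin, and determined near saturation which fluxes produce a transverse moment and how large it is. The quantum results are limit statements. Result 2 requires $S\to\infty$, and Result 3(b) establishes the moment on a scale that diverges as $m\to1$. We have not proved transverse order of infinite range at fixed $S$ and $m$. Multiscale methods recently proposed for the unfrustrated Hubbard model \cite{Mishra} may offer a route to it, if they can be freed from their use of a positive path representation.

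\end{document}
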